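\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tate}{\widehat{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{The operations in equivariant complex, Real and real $K$-theory}
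\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the unstable operations in the topological $K$-theory of spaces with an action of any compact Lie group. For complex $K$-theory we present the plethory with looping explicitly, extending a theorem of Mycroft and Whitehouse for the trivial group. We define $\lambda$-operations in all eight degrees of Atiyah's Real $K$-theory and show that they generate its operations. For $KO$-theory they no longer suffice. There a norm, a determinant and two Pfaffians complete the list of generators, and none of these four can be left out.
\end{abstract}

\maketitle

\section{Introduction}

The unstable operations of a multiplicative cohomology theory can be added, multiplied, composed and looped. Stacey and Whitehouse~\cite{SW} showed that, given K\"unneth isomorphisms, the first three of these are organised by a \emph{plethory} in the sense of~\cite{TW,BW}. Mycroft and Whitehouse incorporated looping and worked out the case of complex $K$-theory. Their main theorem~\cite[Theorem 5.7]{MW} builds every operation from the $\lambda$-operations and the set maps $\Z\to\Z$, and identifies the relations among the loopings. Descriptions of these operations in other languages were given in~\cite{BJW,Yau}.

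It is natural to ask for the same result in the other forms of topological $K$-theory. When a group acts, the coefficients form a representation ring and the topology on the operations changes. In real $K$-theory the difficulties are more serious. There are eight representing spaces, and the K\"unneth isomorphism fails so badly that the operations do not form a plethory at all (Example~\ref{ex:no}). We therefore follow Bousfield~\cite{Bo90} in treating real and complex $K$-theory together.

A good deal is known about the spaces involved. The $K$-theory of compact Lie groups and symmetric spaces was studied by Hodgkin~\cite{Ho}, Minami~\cite{Mi}, Seymour~\cite{Sey} and Kono and Hara~\cite{KH}. Brylinski and Zhang~\cite{BZ} computed the equivariant $K$-theory of the conjugation action, and Fok~\cite{Fo14,Fo16} obtained Real analogues. Equivariant classifying spaces are governed by the completion theorem of~\cite{AHJM}. Our use of Tate cohomology to pass from complex to real $K$-theory comes from Bousfield~\cite{Bo05}, and was applied to flag varieties by Zibrowius~\cite{Zi}. As for operations, the stable $2$-local ones in $KO$-theory are described in~\cite{CCW}, Bousfield~\cite{Bo07} uses an operation of Seymour in the $2$-adic $KO$-theory of Lie groups, and Schwede~\cite{Sch} constructs global forms of the unstable Adams operations. We know of no earlier determination of all the integral unstable operations in equivariant $K$-theory for a general compact Lie group, nor in real $K$-theory even for the trivial group.

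Our main result is Theorem~\ref{thm:main}, which holds for every compact Lie group $G$ and for operations in any number of variables. For $K_G^*$ it gives a presentation of the plethory with looping, of which the theorem of Mycroft and Whitehouse is the case $G=1$; it also shows that the set maps $\Z\to\Z$ are redundant as generators. For $KR_G^*$ it says that the $\lambda$-operations, suitably defined in all eight degrees, still generate. For the pair $(KO_G^*,K_G^*)$ it says that we obtain a generating set by adjoining
\[
\phi\colon K_G^{-1}\to KO_G^0,\quad \det\colon K_G^{-1}\to KO_G^1,\quad
\pf\colon KO_G^{-1}\to KO_G^0,\quad \Pf\colon KO_G^{-2}\to K_G^0,
\]
and that each of the four is necessary. In the Real and real cases we obtain generators, together with the additive structure of the universal examples, but we do not give a closed list of formulas for composites.

Section~\ref{sec:united} sets up united $K$-theory and its representing spaces. The generating operations are constructed in Section~\ref{sec:ops}, and the $K$-theory of the universal examples is computed in Section~\ref{sec:universal}. Section~\ref{sec:plethory} describes the complex plethory, and Section~\ref{sec:main} contains the main theorem.

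Throughout, $G$ is a compact Lie group and $R=R(G)$. A \emph{finite complex} is a compact space, with an action of the group in question, having the equivariant homotopy type of a finite CW complex. The letters $X$ and $Y$ denote finite complexes. Standard facts about representation rings and symmetric functions are taken from~\cite[Chapter VI]{BtD} and~\cite[Chapter I]{Mac}.

\section{Operations in united $K$-theory}\label{sec:united}

We work in three settings. In the \emph{complex} setting the spaces are $G$-spaces and the functors are the $K_G^d$. In the \emph{Real} setting $G$ has an involution $g\mapsto\bar g$, the spaces are $G\rtimes C_2$-spaces, and the functors are the $KR_G^d$ and the $K_G^d$~\cite{At,AS}. The \emph{real} setting is obtained by requiring the involutions on the group and on the spaces to be trivial, so that the functors are the $KO_G^d$ and the $K_G^d$. In each setting we write $\KK^*(X)$ for the collection of all the groups.

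We grade by $\Z/8$, and write $a\doteq b$ if $a=\pm\beta^ib$, where $\beta\in K^{-2}$ is the Bott class. Operations on $K_G^0$ and $K_G^{-1}$ are applied in the other degrees by means of $\beta$. Complexification $c$ and realification $r$ fit into the exact Bott sequence
\[
\cdots\to KR_G^{d+1}(X)\xrightarrow{\eta}KR_G^d(X)\xrightarrow{c}K_G^d(X)\xrightarrow{r\beta^{-1}}KR_G^{d+2}(X)\to\cdots.
\]
We have $\eta^3=0$, $\bar\beta=-\beta$, $crz=z+\bar z$, $r\bar z=rz$ and $r(z\cdot cw)=(rz)w$; see~\cite{At,Boe}.

\begin{df}
An \emph{operation} is a natural map $T_1(X)\times\dots\times T_p(X)\to T(X)$ between functors of the setting. Operations carry the topology of pointwise convergence on finite complexes, the values being discrete. The \emph{looping} $\Omega\alpha$ of a one-variable operation $\alpha$ is the restriction of $\alpha-\alpha(0)$ to $\ker(T_1(S^1\times X)\to T_1(X))$; it is additive.

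The \emph{basic} operations are projections, constants, sum and product, together with $c$ and $r$ in the Real and real settings. A \emph{word} in a set $\Sigma$ of operations is an operation built from $\Sigma$ and the basic operations by substitution and looping. We say that $\Sigma$ \emph{generates} if the words are dense.
\end{df}

By taking disjoint unions, we see that $\Sigma$ generates if and only if every value $\alpha(x_1,\dots,x_p)$ of an operation is the value of some word at the same classes.

For an abelian group $N$ with involution $\tau$, let $\Tate(N)$ be the sum of the two Tate groups $\ker(1\mp\tau)/\operatorname{im}(1\pm\tau)$. We apply this to conjugation.

\begin{df}
A family $(w_i)$ in $KR_G^*(M)$ is a \emph{Tate basis} if, for every $Y$, the map $\bigoplus_iK_G^*(Y)\to K_G^*(Y\times M)$ given by multiplication by the $cw_i$ induces an isomorphism on $\Tate$.
\end{df}

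For example, suppose that some classes on $M$ form a basis of $K_G^*(Y\times M)$ over $K_G^*(Y)$ for all $Y$, and are permuted up to sign by conjugation. If those fixed up to sign are $\doteq cw_i$, then $(w_i)$ is a Tate basis. The next lemma is a form of arguments of Seymour~\cite{Sey} and Bousfield~\cite{Bo90,Bo05}.

\begin{lem}\label{lem:bott}
Let $(w_i)$ be a Tate basis. The group $KR_G^*(Y\times M)$ is generated by the classes $yw_i$ and $rz$, for $y\in KR_G^*(Y)$ and $z\in K_G^*(Y\times M)$. The only relations are additivity, $r\bar z=rz$, and $(rz)w_i=r(z\cdot cw_i)$ for $z\in K_G^*(Y)$. If the $cw_i$ form a basis of $K_G^*(Y\times M)$ over $K_G^*(Y)$, then the $w_i$ form a basis of $KR_G^*(Y\times M)$ over $KR_G^*(Y)$.
\end{lem}

\begin{proof}
Let $f\colon(D,C)\to(D',C')$ be a map of exact couples, with structure maps $\eta$, $c$, $\partial$, such that $\eta$ is nilpotent and $C\to C'$ is bijective. We claim that $D\to D'$ is bijective. If $fa=0$, then $ca=0$, so $a=\eta b$. As $\eta fb=0$, we have $fb=f\partial z$ for some $z$, and $a=\eta(b-\partial z)$. Thus $\ker f=\eta\ker f$, so $\ker f=0$. Given $a'\in D'$, write $ca'=fz$. Then $f\partial z=0$, so $z=ca$ for some $a$, and $a'-fa\in\eta D'$. Hence $D'=fD+\eta D'$, so $D'=fD$.

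Multiplication by the $w_i$ maps a sum of Bott sequences of $Y$ to the Bott sequence of $Y\times M$, and the claim gives the last assertion. The derived couple of a Bott sequence has terms $\eta D\cong D/rC$ and $\ker(1-\tau)/\operatorname{im}(1+\tau)$. Applying the claim to it, we find that for any Tate basis $f$ is bijective modulo the image of $r$. This proves generation.

Suppose that $fa+rz=0$. Then $a\in rC$, so by the last relation we may assume that $a=0$. By exactness $z=\beta^{-1}c(fa_1+rz_1)$ for some $a_1$ and $z_1$. Thus $z=f(\beta^{-1}ca_1)+v-\bar v$, where $v=\beta^{-1}z_1$. Since $r\beta^{-1}ca_1=0$ in $D$, the relation $rz=0$ follows from those listed.
\end{proof}

We now recall the representing spaces. A \emph{representation of type $\eps\in\{0,1\}$} is a unitary representation $Q$ of $G$ with an antiunitary map $J$ such that $Jg=\bar gJ$ and $J^2=(-1)^\eps$. Put $\bar u=JuJ^{-1}$ for $u\in U(Q)$, and let $\Gr(Q)$ be the Grassmannian of subspaces of all dimensions. Consider the following $G$-manifolds with involution:
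\begin{align*}
M_0(Q)&=\Gr(Q), & E&\mapsto JE,\\
M_{\pm1}(Q)&=U(Q), & u&\mapsto\bar u^{\mp1},\\
M_{-2}(Q)&=\{u\in U(Q)\mid u^2=-1\}, & u&\mapsto\bar u.
\end{align*}
For $d=\nu+4\eps$, the group $KR_G^d(X)$ is the colimit of the sets of equivariant homotopy classes of maps $X\to M_\nu(Q)$, under addition of constant summands. For $\nu=0$ this is the description by differences of bundles. For $\nu\neq0$ we write $[u,u_0]$ for the class of a map $u$ relative to a fixed point $u_0$. When $\nu$ is odd we take $u_0=1$ and write $[u]$. These classes are additive under direct sums and invariant under isomorphisms.

Complexification forgets $J$. Up to a factor $\pm\beta^i$ depending only on $d$, it sends $[u]$ to $[u]\in K_G^{-1}(X)$ when $\nu$ is odd, and $[u,u_0]$ to $\ker(u-i)-\ker(u_0-i)$ when $\nu=-2$. All this is the description in~\cite[Section 7 and Proposition 7.10]{BL}, applied to the real $C^*$-algebra of $G$-maps from $X$ to the compact operators on a complete universe.

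It suffices to use the following cofinal choices, where $V$ is a faithful representation of type $0$ and $W$ is $V$ or $V\otimes\HH$. For $\nu$ odd take $Q=W$. For $\nu=0$ take $Q=W\oplus W$, with base point $W$. For $\nu=-2$ take $Q=V\oplus V$, with $J(v,w)=(\pm Jw,Jv)$ and $u_0=(i,-i)$. We call the resulting spaces the \emph{universal manifolds} of $KR_G^d$. Those of $KO_G^d$ are the fixed sets of the involutions.

In the complex and real settings, the universal manifolds of $K_G^0$ and $K_G^{-1}$ are $\Gr(V\oplus V)$ and $U(V)$, for $V$ a faithful unitary representation. In the Real setting such a manifold $M$ is replaced by $M\times\overline M$, where $G$ acts on $\overline M=M$ through $g\mapsto\bar g$ and the involution swaps the factors. Each universal manifold of a functor $T$ has a tautological class $x$, and the union of a cofinal sequence of them is the representing space $\underline T$.

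\section{Exterior powers and Pfaffians}\label{sec:ops}

In degrees $0$ and $4$ the $\lambda$-operations are given by $\lambda^k(E-F)=\sum_j(-1)^j\Lambda^{k-j}E\otimes S^jF$. The same formula makes sense in every degree.

\begin{df}
Let $x=[u,u_0]\in KR_G^{\nu+4\eps}(X)$ and $k\geq1$, with $k$ odd if $\nu=-2$. Define
\[
\lambda^kx=\sum_{j=0}^k(-1)^j\,[\Lambda^{k-j}u\otimes S^ju_0,\ \Lambda^{k-j}u_0\otimes S^ju_0]\ \in KR_G^{\nu+4k\eps}(X).
\]
Omitting $J$, we obtain $\lambda^k$ on $K_G^{-1}$. All of these are called \emph{$\lambda$-operations}.
\end{df}

To see that this is well defined, add a constant summand $Q'$ to $Q$. The new terms involve a tensor factor $\sum_j(-1)^j\Lambda^{p-j}Q'\otimes S^jQ'$ with $p>0$. By exactness of the Koszul complex, its even and odd parts are isomorphic, compatibly with $U(Q')$ and $J$. So the new terms cancel.

For $d$ odd we have $c\lambda^kx\doteq\lambda^kcx$. Applying exterior powers to clutching functions shows that $\lambda^k$ on $K_G^{-1}$ is the looping of $\lambda^k$ on $K_G^0$. Inverting the definition gives
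\begin{equation}\label{eq:triangular}
[\Lambda^ku]=\sum_{i<k}\lambda^i(Q)\,\lambda^{k-i}[u]
\end{equation}
in $K_G^{-1}(X)$, and also in $KR_G^{-1}(X)$.

For $z\in K_G^0(X)$ and $k$ odd, put
\[
v_k(z)=\sum_{\substack{a+b=k\\ a-b\equiv1\bmod4}}\lambda^a(z)\lambda^b(\bar z),
\qquad\text{so that}\qquad v_k(z)+\overline{v_k(z)}=\lambda^k(z+\bar z).
\]
Now let $\nu=-2$, $E=\ker(u-i)$ and $z=E-\ker(u_0-i)$. Then $\ker(u+i)\cong\bar E$, so $\bar z=-z$. Regard $u$ and $u_0$ as actions of $\Z/4$, with $\zeta$ the character $i$. Their difference is $z\zeta+\bar z\zeta^{-1}$, and taking the coefficient of $\zeta$ in its exterior powers gives
\begin{equation}\label{eq:even}
c\lambda^kx\doteq v_k(z).
\end{equation}

The ring $\Sym$ of symmetric functions acts on $K_G^0$, with $e_k$ acting as $\lambda^k$. Its involution $\omega$ transposes Schur functions, and $g(-z)=(-1)^k(\omega g)(z)$ for $g$ of degree $k$. If $\bar z=-z$, then $v_k(z)=q_k(z)$, where $q_k=\sum(-1)^be_{k-b}h_b$, summed over those $b$ with $k-2b\equiv1\bmod4$.

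\begin{lem}\label{lem:hooks}
Each $q_k$ is fixed by $\omega$. In the $\Z/2$-algebra $\Sym^\omega/(1+\omega)\Sym$ we have $q_k^2=0$, and $s_\mu=q_{k_1}\cdots q_{k_p}$ for every self-conjugate partition $\mu$ with diagonal hook lengths $k_1,\dots,k_p$.
\end{lem}

\begin{proof}
By the Pieri rule, $\pm q_k$ is the sum of the Schur functions of all hooks of size $k$. So it is fixed by $\omega$, and in the quotient it equals the self-conjugate hook. The map $g\mapsto g\cdot\omega g$ is a ring homomorphism from $\Sym$ to the quotient. It kills each $e_k$, since $e_kh_k$ is a sum of two mutually conjugate hooks. Hence it kills every element of positive degree, and in particular $q_k^2=0$.

Write $k_i=2a_i+1$. In the Giambelli formula $s_\mu=\det(s_{(a_i|a_j)})$, the involution $\omega$ exchanges the terms of a permutation and its inverse. A permutation of order two contributes an invariant multiple of some $g\cdot\omega g$. So only the diagonal term survives.
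\end{proof}

We need four further operations. The first is defined in the Real and real settings, and the others in the real setting only. The norm goes back to Seymour~\cite{Sey} (see also~\cite{Bo07}), and the Pfaffian lines are classical.

\begin{df}
\begin{enumerate}
\item Represent $y\in K_G^{-1}(X)$ by a compactly supported complex $C$ of bundles on $X\times\R$, as in~\cite{Seg}. The product $C\boxtimes\bar C$ on $X\times\R^2$ is Real for the involution which also swaps the two coordinates. The Real Thom isomorphism turns it into the \emph{norm} $\phi(y)\in KR_G^0(X)$. Homotopies and acyclic summands do not affect this class, and $c\phi(y)\doteq y\bar y$.
\item The involution on $M_1(\C)=U(1)$ is trivial. The \emph{determinant} of $[u]\in K_G^{-1}(X)$ is $[\det u]\in KO_G^1(X)$.
\item For $V$ real, $G$ acts on $\Pin(V)$ through automorphisms of the Clifford algebra. The double cover $\pi\colon\Pin(V)\to O(V)$ thus defines a real $G$-line bundle $\cL$. The \emph{real Pfaffian} of $[u]\in KO_G^{-1}(X)$ is $\pf[u]=(\det u)\,u^*\cL\in KO_G^0(X)$, where $\det u=\pm1$.
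\item For $[u,u_0]\in KO_G^{-2}(X)$, the subspaces $E=\ker(u-i)$ and $E_0=\ker(u_0-i)$ are maximal isotropic for the bilinear form on $Q$. Thus $\Lambda^*\bar E_0$ is a Clifford module, and the vectors annihilated by $E$ form a line, which is even or odd. The \emph{complex Pfaffian} $\Pf[u,u_0]\in K_G^0(X)$ is this line bundle, with sign $+$ or $-$ respectively.
\end{enumerate}
\end{df}

The last three are visibly unchanged by adding constant summands. For $z\in K_G^0(X)$ we also write $\phi(z)$ for $\lambda^2(rz)-r\lambda^2(z)$. This is a word in the $\lambda$-operations, and $c\phi(z)=z\bar z$.

For $G=1$, the pure spinor line identifies $SO(6)/U(3)$ with $\C P^3$, and $\Pf$ with the tautological line bundle. In particular $\Pf$ induces an isomorphism $\pi_2(O/U)\to\pi_2(BU)$.

\begin{ex}\label{ex:no}
Let $G=1$ and let $x\in KO^{-2}(\C P^2)$ be the restriction of the tautological class on $\C P^3$. With $\xi=\Pf(x)$, the group $K^0(\C P^2)$ has basis $1,\xi,\bar\xi$. So the image of $c$ lies in the span of $1$ and $\xi\pm\bar\xi$, up to powers of $\beta$. On $\C P^2\times\C P^2$ we have $cr\Pf(x+x')=\xi\xi'+\bar\xi\bar\xi'$. In the complexification of any sum of external products of $KO$-classes, the coefficients of $\xi\xi'$ and $\xi\bar\xi'$ have the same parity. So $r\Pf(x+x')$ is not such a sum, and the $KO$-operations alone admit no co-addition.
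\end{ex}

\section{The $K$-theory of the universal manifolds}\label{sec:universal}

Let $H$ be a compact connected Lie group with torsion-free fundamental group. Mathew, Naumann and Noel~\cite{MNN}, building on the K\"unneth theorem of Hodgkin, Snaith and McLeod, show that taking $H$-fixed points is an equivalence from $K_H$-modules in $H$-spectra to modules over the fixed point spectrum. In particular, a map of $K_H$-modules which is bijective on $\pi_*^H$ is an equivalence. This gives a convenient form of the method of~\cite{Ho,Mi}.

\begin{prop}\label{prop:koszul}
Let $G$ and $L$ be closed subgroups of $H$.
\begin{enumerate}
\item If $L$ is connected of maximal rank, then $R(L)$ is free over $R(H)$ and $K_G^*(Y\times H/L)\cong K_G^*(Y)\otimes_{R(H)}R(L)$.
\item Suppose that $G\leq L$. Let $\rho_i,\rho_i'$ be pairs of unitary representations of $H$, each pair acting on a common space and agreeing on $L$. Suppose that $R(H)\to R(L)$ is onto, with kernel generated by the regular sequence $a_i=\rho_i-\rho_i'$. Then $K_G^*(Y\times H/L)$ is the exterior algebra over $K_G^*(Y)$ on the classes $b_i$ of the maps $hL\mapsto\rho_i(h)\rho_i'(h)^{-1}$.
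\end{enumerate}
\end{prop}

\begin{proof}
The $K_H$-algebra $\mathcal A=F(H/L_+,K_H)$ has $\pi_*^H\mathcal A=R(L)[\beta^{\pm1}]$. In (1), $R(L)$ is free of finite rank by~\cite{St}. A basis gives an equivalence $\bigvee K_H\to\mathcal A$, which we restrict to $G$ and evaluate on $Y$.

In (2), the bundle isomorphism $\rho_i(h)\rho_i'(h)^{-1}$ is a null-homotopy of $a_i$ in $\mathcal A$, so it extends the unit to a map $K_H/a_i\to\mathcal A$. By regularity, the product $\bigwedge_{K_H}K_H/a_i\to\mathcal A$ is bijective on $\pi_*^H$, and is therefore an equivalence. Over $L$, the identity map of the underlying space gives a null-homotopy of $a_i$ in $K_L$. This splits $K_L/a_i$ as $K_L\vee\Sigma K_L$, and the second summand maps to $\mathcal A$ by the difference of the two null-homotopies, which is $\pm b_i$. So the square-free monomials in the $b_i$ form a basis. Finally $b_i^2=0$, because $K_G^*(H/L)$ is torsion-free.
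\end{proof}

\begin{prop}\label{prop:complex}
Let $V$ be a faithful unitary representation of dimension $m$.
\begin{enumerate}
\item $K_G^*(Y\times U(V))$ is the exterior algebra over $K_G^*(Y)$ on $\lambda^1x,\dots,\lambda^mx$.
\item On $\Gr(V\oplus V)$, where $x=E-V$, the class
\[
\chi_a=\lambda^a(V+x)\,\lambda^{2m-a}(V-x)\det(V)^{-2}
\]
is the idempotent of the component $\Gr_a$ on which $\dim E=a$. The classes $\chi_as_\mu(x)$, where $\mu$ has at most $a$ rows and $2m-a$ columns, form a basis of $K_G^*(Y\times\Gr(V\oplus V))$ over $K_G^*(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Proposition~\ref{prop:koszul}(2) to the diagonal in $U(m)\times U(m)$ and the exterior powers of the two factors. This gives the generators $[\Lambda^ku]$, and~\eqref{eq:triangular} is a unitriangular change of generators.

For (2), the product $\Lambda^aE\otimes\Lambda^{2m-a}E^\perp$ is $\det(V)^2$ on $\Gr_a$ and zero elsewhere. The stated $s_\mu(E)$ form a basis of $R(U(a)\times U(2m-a))$ over $R(U(2m))$, so Proposition~\ref{prop:koszul}(1) applies. Finally, $s_\mu(E-V)-s_\mu(E)$ is an $R$-linear combination of Schur functions of $E$ indexed by proper subdiagrams of $\mu$.
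\end{proof}

\begin{prop}\label{prop:Real}
In the Real setting, the universal manifolds have the following Tate bases.
\begin{enumerate}
\item For $KR_G^d$ with $d\not\equiv2\bmod4$: the classes given by the formulas of Proposition~\ref{prop:complex}, with $W$ in place of $V$. These form a basis over $KR_G^*(Y)$.
\item For $KR_G^{\pm2}$: the square-free monomials in $\lambda^1x,\lambda^3x,\dots,\lambda^{2m-1}x$, where $m=\dim V$, multiplied by the idempotent of $\Gr_m$.
\item For $K_G^d$: the classes $\phi(b)$, where $b$ runs through the basis of Proposition~\ref{prop:complex}.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), the classes are homogeneous and their complexifications form a basis, so Lemma~\ref{lem:bott} applies. In (3), the products $b\bar b'$ form a basis which is permuted up to sign, and the members fixed up to sign are the $b\bar b\doteq c\phi(b)$.

In (2), the underlying $G$-manifold is $\Gr(V\oplus V)$, and $z=E-V$ satisfies $\bar z=-z$. Conjugation therefore sends $\chi_as_\mu(z)$ to $(-1)^{|\mu|}\chi_{2m-a}s_{\mu'}(z)$. The members fixed up to sign have $a=m$ and $\mu=\mu'$. Their diagonal hook lengths run through the subsets of $\{1,3,\dots,2m-1\}$, and the result follows from~\eqref{eq:even} and Lemma~\ref{lem:hooks}. Note that the idempotent of $\Gr_m$ is the word $1-r\sum_{a<m}\chi_a$.
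\end{proof}

We turn to the real setting. Let $V$ be a faithful real representation of dimension $m=2n+1\equiv1\bmod8$, with $n>0$ and with a lift $G\to\Spin(m)$. Such representations are cofinal, since we may take $V=8V_0\oplus\R$. The spin representation $\Delta$ of $\Spin(m)$ is real, and so defines a class $[\Delta]\in KO_G^{-1}(\Spin(m))$. In the following table $M$ is the universal manifold, except that in degree $6$ it is the component of the base point and in degree $7$ it is the double cover of that component.

\begin{prop}\label{prop:real}
In each row, the square-free monomials in the listed classes form a Tate basis for $M$.
\[
\begin{array}{l|l|l}
\text{functor}&M&\text{classes}\\ \hline
K_G^{-1}&U(m)&\phi(\lambda^1x),\dots,\phi(\lambda^nx),\ \det x\\
KO_G^1&U(m)/O(m)&\lambda^1x,\dots,\lambda^nx,\ \det cx\\
KO_G^2&Sp(m)/U(m)&\lambda^1x,\lambda^3x,\dots,\lambda^mx\\
KO_G^3&Sp(m)&\lambda^1x,\dots,\lambda^mx\\
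KO_G^5&U(2m)/Sp(m)&\lambda^1x,\dots,\lambda^{m-1}x,\ \det\Omega\Pf(x)\\
KO_G^6&SO(2m)/U(m)&\lambda^1x,\lambda^3x,\dots,\lambda^{m-2}x\\
KO_G^7&\Spin(m)&\lambda^1x,\dots,\lambda^{n-1}x,\ [\Delta]
\end{array}
\]
For $KO_G^d$ with $d$ odd, $K_G^*(Y\times M)$ is the exterior algebra over $K_G^*(Y)$ on the complexifications of these classes. In the other rows it is generated over $K_G^*(Y)$ by words in the $\lambda$-operations, $\det$ and $\Pf$, evaluated at $x$.
\end{prop}

\begin{proof}
Write $e_i$ for the exterior powers of the standard representation and $\delta$ for the determinant. Since $\bar e_i=e_{m-i}\delta^{-1}$, we have
\begin{equation}\label{eq:RU}
R(U(m))=\Z[e_1,\bar e_1,\dots,e_n,\bar e_n,\delta^{\pm1}].
\end{equation}

\emph{The odd rows.} We use Proposition~\ref{prop:koszul}(2), followed by~\eqref{eq:triangular}. For the three groups, take the diagonal in $M\times M$. For $Sp(m)$ and $\Spin(m)$, the result follows from $R(Sp(m))=\Z[e_1,\dots,e_m]$ and $R(\Spin(m))=\Z[e_1,\dots,e_{n-1},\Delta]$. For $U(m)$, \eqref{eq:RU} gives exterior generators $\lambda^ix$, their conjugates, and $c\det x$. Conjugation permutes the monomials up to sign, and those fixed up to sign are the products of the $c\phi(\lambda^ix)$ and $c\det x$.

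For the two quotients, the coset of $h$ corresponds to $u=h\bar h^{-1}$. The map $R(U(m))\to R(O(m))=\Z[e_1,\dots,e_n,\delta]/(\delta^2-1)$ has kernel generated by the regular sequence $e_i-\bar e_i$ $(i\leq n)$, $\delta-\bar\delta$. The corresponding classes are $[\Lambda^iu]$ and $[\det u]$. The map $R(U(2m))\to R(Sp(m))$ has kernel generated by $e_i-\bar e_i$ $(i<m)$ and $\delta-1$, giving $[\Lambda^iu]$ and $[\det h]$.

It remains to identify $[\det h]$. Both $\det h$ and the map defining $\det\Omega\Pf(x)$ are invariant maps $M\to U(1)$ which are bijective on $\pi_1$. After inverting one of them if necessary, their quotient lifts to $\R$. The lift is invariant, because $M$ is connected and has a fixed point. So the two classes agree up to sign.

\emph{The even rows.} Write $M=H/L$. For $d=2$ take $H=Sp(m)$ and $L=U(m)$. For $d=6$ take $H=\Spin(2m)$ and let $L$ be the preimage of $U(m)$. In both cases $G\leq SO(m)\leq SU(m)\leq L$. Put $A=R(H)$ and $B=R(L)$. Then $B$ has the form~\eqref{eq:RU}, where for $d=6$ we let $\delta$ denote the square root of the determinant. By Proposition~\ref{prop:koszul}(1),
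\[
K_G^*(Y\times M)=K_G^*(Y)\otimes_AB.
\]
Here $e_1$ gives the bundle $E=V+z$, where $z\doteq cx$, and for $d=6$ one of $\delta^{\pm1}$ gives $\Pf(x)$. This proves the assertion about generators.

Put $p_k=\lambda^k(e_1+\bar e_1)\in A$. Then $A=A_0[p_k\mid k\in\mathcal O]$, where
\begin{align*}
A_0&=\Z[p_2,p_4,\dots,p_{2n}], &\mathcal O&=\{1,3,\dots,m\} &&(d=2),\\
A_0&=\Z[p_2,p_4,\dots,p_{2n-2},\Delta_+,\Delta_-], &\mathcal O&=\{1,3,\dots,m-2\} &&(d=6).
\end{align*}
The half-spin representations $\Delta_\pm$ are conjugate, as $m$ is odd, and $\Delta_+\Delta_-=p_{2n}+p_{2n-2}+\dots+1$. Conjugation permutes the monomial bases of $A_0$ and of $B$. In particular $\Tate(B)=\Z/2[e_1\bar e_1,\dots,e_n\bar e_n]$, and in this ring $p_{2i}=e_i\bar e_i$. It follows that $\Tate(A_0)\to\Tate(B)$ is an isomorphism.

Let $F$ be the free $A$-module on the square-free monomials in symbols $\tau_k$, for $k\in\mathcal O$, with the involution determined by $\bar\tau_k=p_k-\tau_k$. Then
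\[
F=A_0\otimes\bigotimes_{k\in\mathcal O}\bigl(\Z[p_k]\oplus\Z[p_k]\tau_k\bigr),
\]
and the $k$th factor has basis $1$, $p_k^j\tau_k$, $p_k^j\bar\tau_k$ for $j\geq0$. Thus $\Tate(A_0)\cong\Tate(F)$. So the equivariant $A$-linear map $F\to B$, given on monomials by $\tau_k\mapsto v_k(e_1)$, is an isomorphism on $\Tate$.

Call an $A$-module $N$ with compatible involution \emph{good} if $N\otimes_AF\to N\otimes_AB$ is an isomorphism on $\Tate$. Goodness is preserved by sums, by summands and by changing the sign of the involution. Since $F$ and $B$ are free, if two terms of a short exact sequence are good then so is the third. Let $A'=A$ for $d=2$, and $A'=A/(\Delta_+-\Delta_-)$ for $d=6$. As $A$ is good, so is $A'$. Now $A'$ is a polynomial ring with trivial involution. Using finite projective resolutions, we see that every $A'$-module with involution $\pm1$ is good. Every $A'$-module with involution is an extension of two such modules, and so is good.

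This applies to $N=K_G^*(Y)$, which is an $A'$-module because all representations of $SO(2n+1)$ are self-conjugate. The module $N\otimes_AF$ is a sum of copies of $N$, indexed by the square-free monomials in the anti-invariant elements $\tau_k-v_k(V)$. These elements map to $v_k(E)-v_k(V)$.

Finally, write $\lambda_{it}(V)\lambda_{-it}(V)=\sum_l\kappa_lt^{2l}$, with $\kappa_l\in RO(G)$ and $\kappa_0=1$. Compare odd powers of $t$ in
\[
\lambda_{it}(E)\lambda_{-it}(\bar E)=\lambda_{it}(z)\lambda_{-it}(\bar z)\sum_l\kappa_lt^{2l}.
\]
We have $v_k(E)+\overline{v_k(E)}=2v_k(V)$, and $K_G^0(M)$ is torsion-free, so we obtain
\[
v_k(E)-v_k(V)=\sum_l\kappa_l\,q_{k-2l}(z).
\]
By Lemma~\ref{lem:hooks}, the $q_k(z)$ have square zero in Tate cohomology. There the square-free monomials in the $q_k(z)$ therefore differ from those in the $v_k(E)-v_k(V)$ by an invertible matrix over $RO(G)$. Now apply~\eqref{eq:even}.
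\end{proof}

The remaining functors of the real setting are $KO_G^0$, $KO_G^4$ and $K_G^0$. For these we use the completion theorem of~\cite{AHJM}. Let $\mathcal F$ be a family of subgroups of a compact Lie group $\Gamma$. The theorem says that the groups $K_\Gamma^*(Y\times Z)$, for $Z$ a finite subcomplex of $E\mathcal F$, are pro-isomorphic to the quotients of $K_\Gamma^*(Y)$ by finite products of the ideals $\ker(R(\Gamma)\to R(\Gamma'))$ with $\Gamma'\in\mathcal F$. The same holds with $KO$ and $RO$.

\begin{prop}\label{prop:bundles}
Let $E$ be a real, quaternionic or complex $G$-bundle of constant odd rank over $X$. For any $Y$, there is a map $f\colon X\to X'$ to a finite complex, along which $E$ is pulled back, such that $(1\times f)^*\KK^*(Y\times X')$ is generated under the basic operations by classes from $Y$ and words in the $\lambda$-operations evaluated at $E$.
\end{prop}

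\begin{proof}
Let $L$ be $O(a)$, $Sp(a)$ or $U(a)$, where $a$ is the rank. Let $\Gamma=G\times L$, and let $\mathcal F$ consist of the subgroups meeting $L$ trivially. The frame bundle of $E$ maps to some finite $Z\subset E\mathcal F$. By the completion theorem there is a finite $Z'\supset Z$ such that the image of $\KK_\Gamma^*(Y\times Z')$ in $\KK_\Gamma^*(Y\times Z)$ comes from $\KK_\Gamma^*(Y)$. Take $X'=Z'/L$.

Now $K_\Gamma^*(Y)=K_G^*(Y)\otimes R(L)$. For $O(a)$ and $Sp(a)$, the ring $R(L)$ has a basis of monomials in the exterior powers, which are complexifications of words. For $U(a)$, the monomial basis from~\eqref{eq:RU} is permuted by conjugation, and its fixed members are the monomials in the $c\phi(e_i)$. The proof of Lemma~\ref{lem:bott} now shows that $\KK_\Gamma^*(Y)$ is generated by $\KK_G^*(Y)$ and words in the standard representation of $L$.
\end{proof}

\section{The complex operations as a plethory with looping}\label{sec:plethory}

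In this section we work in the complex setting and grade by $\Z/2$. Write $\lambda^k$ for the operation in even degree only, and put $\theta^k=(-1)^{k-1}\Omega\lambda^k$. Define $R$-algebras
\[
\cP_0=R[\lambda^1,\lambda^2,\dots],\qquad \cP_1=\Lambda_R[\theta^1,\theta^2,\dots].
\]
Let $V$ be a faithful unitary representation of dimension $m$. Define $\lambda^a_\pm\in\cP_0$ by $\sum_a\lambda_\pm^at^a=\lambda_t(V)\bigl(\sum_k\lambda^kt^k\bigr)^{\pm1}$, and define ideals
\[
I_0^V=\bigl(\lambda_+^a\lambda_-^b\bigm|a+b>2m\bigr),\qquad
I_1^V=\Bigl(\sum_{i=0}^m(-1)^i\lambda^i(V)\theta^{k-i}\Bigm|k>m\Bigr).
\]

\begin{prop}\label{prop:ideals}
Evaluation at the tautological class gives isomorphisms
\[
\cP_0/I_0^V\cong K_G^*(\Gr(V\oplus V)),\qquad \cP_1/I_1^V\cong K_G^*(U(V)).
\]
\end{prop}

\begin{proof}
By~\eqref{eq:triangular}, the generators of $I_1^V$ evaluate to $\pm[\Lambda^ku]=0$. They eliminate the $\theta^k$ with $k>m$, so the second isomorphism follows from Proposition~\ref{prop:complex}.

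The generators of $I_0^V$ evaluate to $\Lambda^aE\otimes\Lambda^bE^\perp=0$. In $\cP_0/I_0^V$ the elements $\lambda_+^a\lambda_-^{2m-a}\det(V)^{-2}$ are orthogonal and have sum $1$, so they split the ring into factors. In the $a$th factor, $\lambda_+^a$ and $\lambda_-^{2m-a}$ are units. Hence $\lambda_+^i=0$ for $i>a$ and $\lambda_-^j=0$ for $j>2m-a$. By Proposition~\ref{prop:koszul}(1),
\[
K_G^*(\Gr_a)=R[\Lambda^iE,\Lambda^jE^\perp\mid i\leq a,\ j\leq2m-a]\big/\bigl(\lambda_t(E)\lambda_t(E^\perp)=\lambda_t(V)^2\bigr).
\]
This ring therefore maps onto the $a$th factor, and evaluation is a left inverse.
\end{proof}

The next formulas are those of a $\Z/2$-graded $\lambda$-ring; compare~\cite{Bo96}. We write $\psi^k\in\cP_0$ for the Newton polynomial, and $P_k$ and $P_{j,k}$ for the universal polynomials of $\lambda$-rings.

\begin{prop}\label{prop:formulas}
For even classes $x,x'$ and odd classes $y,y'$ we have
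\begin{align*}
\lambda_t(x+x')&=\lambda_t(x)\lambda_t(x'), & \theta^k(y+y')&=\theta^k(y)+\theta^k(y'),\\
\lambda^k(xx')&=P_k(\lambda^1x,\dots;\lambda^1x',\dots), & \theta^k(xy)&=\psi^k(x)\theta^k(y),\\
\lambda_t(yy')&=\textstyle\prod_{k\geq1}\bigl(1-(-t)^k\theta^k(y)\theta^k(y')\bigr), & \theta^j\circ\theta^k&=\theta^{jk},\\
\lambda^j\circ\lambda^k&=P_{j,k}(\lambda^1,\dots,\lambda^{jk}), & \Omega\theta^k&=\psi^k.
\end{align*}
The identities are $\lambda^1$ and $\theta^1$, and the $\lambda^k$ act on constants by the $\lambda$-ring structure of $R$.
\end{prop}

\begin{proof}
The formulas involving only even classes hold in any $\lambda$-ring, and loopings are additive. It suffices to check the others on products of universal manifolds, whose $K$-theory is torsion-free. Looping kills products of based operations, so Newton's formula gives $\Omega\psi^k=k\theta^k$. The $\psi^k$ are multiplicative, with $\psi^j\psi^k=\psi^{jk}$ and $\psi^k\beta=k\beta$. Dividing by the appropriate integers gives the right-hand column, and also $\psi^k(yy')=k\theta^k(y)\theta^k(y')$. Substitute the latter into $\lambda_t=\exp\bigl(-\sum_k\psi^k(-t)^k/k\bigr)$, and use the fact that $\theta^k(y)\theta^k(y')$ has square zero.
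\end{proof}

For $G=1$ the relation $\Omega^2\lambda^k=(-1)^{k-1}\psi^k$ is the one which is expressed in~\cite{MW} by linearising $P_k$. The indicator functions in the factor $\mathbf{Set}(\Z,\Z)$ used there are limits of the polynomials $\chi_a$. The completion must be taken with respect to the ideals above, since the $\lambda^k$ themselves do not tend to zero. It also depends on $G$. For instance, $\sum_k(x-\operatorname{rank}x)^k$ converges for $G=1$, but diverges at the sign representation of $C_2$.

\section{Generators for all the operations}\label{sec:main}

Let $\Sigma$ consist of the $\lambda$-operations, together with $\phi$ in the Real setting, and together with $\phi$, $\det$, $\pf$ and $\Pf$ in the real setting. Write $\langle x\rangle$ for the set of values at $x$ of words in $\Sigma$.

\begin{prop}\label{prop:key}
Let $T$ be a functor of the setting, let $x\in T(X)$ and let $Y$ be given. There are a map $f\colon X\to X'$ to a finite complex and a class $x'\in T(X')$ with $f^*x'=x$, such that $(1\times f)^*\KK^*(Y\times X')$ lies in the set generated by $\KK^*(Y)$ and $\langle x\rangle$ under the basic operations.
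\end{prop}

\begin{proof}
In the complex and Real settings, and for the first five rows of Proposition~\ref{prop:real}, take $X'$ to be a universal manifold. The result then follows from Section~\ref{sec:universal} and Lemma~\ref{lem:bott}. Five functors of the real setting remain.

For $KO_G^0$, $KO_G^4$ and $K_G^0$, split $X$ into pieces on which $x$ has constant rank. The idempotents of the pieces lie in $\langle x\rangle$, by the formula for $\chi_a$ applied to $x$, or to $rx$ in the last case. On each piece, $x$ differs by a constant from a bundle of odd rank. Apply Proposition~\ref{prop:bundles} to each piece and take the disjoint union. Taking $Y$ to be a point, we deduce that $\langle x\rangle$ contains the value at $x$ of every operation on these three functors.

For $KO_G^{-2}$, let $e$ be the idempotent of the part of $X$ where $\Pf(x)$ has rank $-1$. It lies in $\langle x\rangle$ by the previous paragraph. The class $x-e\eta^2$ is pulled back from some $SO(2m)/U(m)$. So we may take $X'=\{0,1\}\times SO(2m)/U(m)$ and use Proposition~\ref{prop:real}.

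For $KO_G^{-1}$, there is likewise an idempotent $e\in\langle x\rangle$ such that $x+e\eta=[u]$, where $u\colon X\to O(V)$ has determinant $-1$. The line bundle $\xi=u^*\cL=-\pf[u]$ lies in $\langle x\rangle$. Enlarge $V$, keeping it of the form used in Proposition~\ref{prop:real}, so that $\xi$ embeds isometrically in $X\times V$. At each point, a lift $\tilde u\in\Pin(V)$ of $u$ is a unit vector of $\xi$, and hence gives a unit vector $v\in V$. The element $\gamma=\tilde uv^{-1}$ is independent of the lift, and defines an equivariant map $\gamma\colon X\to\Spin(V)$. Thus
\[
x=x_1+\varrho(\xi)-e\eta,\qquad x_1=[\pi\gamma],
\]
where $\varrho(\xi)$ is the class of the reflection in $\xi\subset X\times V$. This last class is natural in the line bundle, because any two embeddings become homotopic in a larger representation. So $\varrho(\xi)\in\langle x\rangle$ by Proposition~\ref{prop:bundles}, and hence $x_1\in\langle x\rangle$.

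Put $V'=V\oplus V\oplus\R^7$. Let $X\to X''$ be given by Proposition~\ref{prop:bundles} for $\xi$, with $Y\times\{0,1\}\times\Spin(V')$ in place of $Y$. Take
\[
X'=\{0,1\}\times\Spin(V')\times X'',
\]
and define $x'$ by the displayed formula for $x$. By Proposition~\ref{prop:real}, it remains to show that the class $[\Delta']$ of the spin representation of $\Spin(V')$ pulls back into $\langle x_1\rangle$.

The full spinor representation of $V\oplus\R^7$ restricts to $16\Delta$ on $G$, so $[\Delta']$ restricts on $\Spin(V)$ to $16\Delta\cdot[\Delta]$. Composition of automorphisms induces addition in $KO_G^{-1}$, and $\Delta\otimes\Delta\cong\bigoplus_{k\leq n}\Lambda^kV$. Therefore
\[
16\Delta\cdot[\Delta]=8[\Delta\otimes\Delta]=8\sum_{k\leq n}[\Lambda^k\pi].
\]
By~\eqref{eq:triangular}, this pulls back into $\langle x_1\rangle$.
\end{proof}

\begin{prop}\label{prop:needed}
In the real setting, the set obtained by deleting any one of $\phi$, $\det$, $\pf$, $\Pf$ from $\Sigma$ does not generate. In the Real setting, the $\lambda$-operations do not generate $\phi$.
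\end{prop}

\begin{proof}
Evaluate on spaces $G\times X$, where $X$ has trivial action and trivial involution. This reduces both statements to the real setting with $G=1$. Let $\mm=c^{-1}(2K^*)\subset KO^*$, which consists of everything except the odd integers in degree $0$. Each of the pairs of ideals
\[
I_{\pf}=(\eta^2KO^*,0),\qquad I_{\Pf}=(\mm,2K^*),\qquad I_{\det}=(\mm,K^*)
\]
is closed under $c$ and $r$.

For $k\geq1$ write $\KK^*(S^k)=\KK^*\oplus\KK^*\sigma_k$. A one-variable operation satisfies $\alpha(a+b\sigma_k)=\alpha(a)+D(b)\sigma_k$, where $D$ is the homomorphism induced on $\pi_k$ at the base point $a$. Say that an operation \emph{respects} $I$ if it preserves $\KK^*\oplus I\sigma_k$ for all $k\geq1$. The basic operations respect each of the three pairs. The property is preserved by substitution. It is also preserved by looping, since $\Omega\alpha$ is additive and its effect on $\pi_k$ is that of $\alpha$ on $\pi_{k+1}$.

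The complex $\lambda$-operations respect all three pairs, because $D$ is additive. Each real $\lambda$-operation complexifies to a complex operation, so its maps $D$ preserve $\mm$. They also preserve $\eta^2KO^*=KO^{-2}$, since the degree changes by $0$ or $4$ and $KO^2=0$. For $\phi$ and $\pf$, the maps $D$ take values in $\mm$. Indeed, whenever the target of $D$ is $KO^0$, its source is a torsion group. It follows that $\phi$ respects all three pairs. For the other three operations:
\begin{itemize}
\item $\pf$ respects $I_{\Pf}$ and $I_{\det}$. It does not respect $I_{\pf}$, since on $\pi_1$ it sends $\eta^2$ to $\eta$.
\item $\Pf$ respects $I_{\det}$, and also $I_{\pf}$ because $K^*$ is torsion-free. It does not respect $I_{\Pf}$, since on $\pi_2$ it maps $KO^{-4}\subset\mm$ onto $K^{-2}$.
\item $\det$ respects $I_{\pf}$ and $I_{\Pf}$, by additivity of $D$. It does not respect $I_{\det}$, since on $\pi_1$ it maps $K^{-2}$ onto $KO^0$.
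\end{itemize}
So none of these three is a limit of words in the other members of $\Sigma$.

For $\phi$, let $X=SU(3)$, with tautological class $y$, so that $K^*(X)$ is the exterior algebra on $y$ and $\bar y$. The space $X$ is obtained by attaching an $8$-cell to $\Sigma\C P^2$, whose reduced real and complex $K$-theory vanish in even degrees. Hence every even class is pulled back from $S^8$. As $c\phi(y)\doteq y\bar y$, it follows that $KO^0(X)=\Z\oplus\Z\phi(y)$, with $\sigma_8$ pulling back to $\pm\phi(y)$.

Let $\cS\subset\KK^*(X)$ consist of all classes except those in $KO^0(X)$ in which $\phi(y)$ has odd coefficient. Then $y\in\cS$ and $\phi(y)\notin\cS$. We show that $\cS$ is preserved by words not involving $\phi$. Only operations with target $KO^0$ need to be checked.

Sums and $r$ preserve $\cS$, the latter since $cr=2$ on $K^0(X)$. The even real classes in $\cS$ are pulled back from $KO^*\oplus\mm\sigma_8$, so their products lie in $\cS$. An odd real class complexifies to a multiple of $y\pm\bar y$, so a product of two of them complexifies to an even multiple of $y\bar y$.

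Next let $\alpha$ be any one-variable operation with even source. An even class in $\cS$ is pulled back from some $a+b\sigma_8$ with $\eta b=0$. The map $D$ commutes with composition with the Hopf map $S^9\to S^8$. Hence $\eta D(b)=0$, and $D(b)$ is even.

There remain $\pf$ and the loopings with odd source. The first takes constant values, as $X$ is simply connected. A looping pulls the Chern character back to primitive rational classes, and those of an odd representing space lie in odd degrees. So a looping from an odd degree to $KO^0$ has zero Chern character, and therefore vanishes on $X$.
\end{proof}

Putting the pieces together gives the main theorem.

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item The $\lambda$-operations generate all the operations in $K_G^*$. There is an isomorphism of $\Z/2$-graded complete Hausdorff $R(G)$-plethories with looping
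\[
K_G^*(\underline K_{G,\bullet})\cong\varprojlim_V\cP_\bullet/I_\bullet^V,
\]
where $\Omega\lambda^k=(-1)^{k-1}\theta^k$ and the rest of the structure is given by Proposition~\ref{prop:formulas}.
\item For any involution of $G$, the $\lambda$-operations generate all the operations whose sources are groups $KR_G^d$. Together with $\phi$, they generate all the operations in $(KR_G^*,K_G^*)$.
\item The $\lambda$-operations together with $\phi$, $\det$, $\pf$ and $\Pf$ generate all the operations in $(KO_G^*,K_G^*)$.
\item The operation $\phi$ cannot be omitted from the second assertion of \textup{(2)}, and none of $\phi$, $\det$, $\pf$, $\Pf$ can be omitted from \textup{(3)}.
\end{enumerate}
In each setting there are no phantom operations: $\KK^*(\underline T)$ is the inverse limit of the groups $\KK^*(M)$ over the universal manifolds $M$ of $T$.
\end{thm}

\begin{proof}
Let $\alpha$ be an operation and let $x_i\in T_i(X)$ for $1\leq i\leq p$. Choose maps $X\to X_i'$ and classes $x_i'$ successively by Proposition~\ref{prop:key}, taking $Y=X_1'\times\dots\times X_{i-1}'$ at the $i$th step. The class $\alpha(x_1',\dots,x_p')$ is defined on $X_1'\times\dots\times X_p'$. Pull it back to $X^p$ one factor at a time, starting with the last, and then restrict to the diagonal. This exhibits $\alpha(x_1,\dots,x_p)$ as the value of a word, so $\Sigma$ generates. In the Real setting the odd-degree norm is used only in Proposition~\ref{prop:Real}(3), and so is not needed when the sources are groups $KR_G^d$. Part (4) is Proposition~\ref{prop:needed}.

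Now let $M_1\subset M_2\subset\cdots$ be a cofinal sequence of universal manifolds for $T$. Apply Proposition~\ref{prop:key} to the tautological class $x$ on $M_i$, with $Y$ a point. For large $j$ the class $x'$ is pulled back from $M_j$, and the composite $M_i\to X'\to M_j$ is homotopic to the inclusion. The image of $\KK^*(M_j)$ in $\KK^*(M_i)$ is then exactly $\langle x\rangle$. So the system is Mittag-Leffler, and the Milnor sequence gives $\KK^*(\underline T)\cong\varprojlim\KK^*(M_i)$.

In the complex setting, Proposition~\ref{prop:ideals} identifies this limit with the one in (1). Proposition~\ref{prop:complex} gives K\"unneth isomorphisms for the universal manifolds, and hence completed K\"unneth isomorphisms for the representing spaces. As in~\cite[Sections 2 and 4]{MW}, these make the operations into a complete Hausdorff plethory with looping. Its structure maps are continuous, so they are determined by their effect on $\cP_\bullet$, which is given by Proposition~\ref{prop:formulas}.
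\end{proof}

\end{document}
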